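\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cor}{\mathcal{C}}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xbmt}{(X,\mathcal{B},\mu,T)}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
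\newcommand{\UW}{\operatorname*{UW-lim}_{n\to\infty}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Recurrence along non-polynomial sequences without nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergelson, Moreira and Richter proved that multiple ergodic averages along the shifts and differences of a function such as $n^{3/2}$ converge with respect to uniform Riesz means, and that the associated sets of return times are thick. Their proof rests on the Host--Kra structure theorem and on an equidistribution theorem for nilmanifolds. We give a short proof which needs neither. A Hilbert space induction shows that these averages have the same limit as linear ones. Convergence is proved from scratch, and recurrence then follows from Szemer\'edi's theorem. The original recurrence statements need a sign condition on the coefficients, which we determine exactly.
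\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\xbmt$ be an invertible probability measure preserving system (a \emph{system}, for short) and let $\mu(A)>0$. Furstenberg \cite{Fu77} showed that the $n\in\N$ with $\mu(A\cap T^{-n}A\cap\cdots\cap T^{-kn}A)>0$ form a set with bounded gaps, and this remains true for integer polynomial iterates vanishing at $0$ \cite{BM96}. Such a set need not contain two consecutive integers. Bergelson, Moreira and Richter \cite{BMR} discovered that along sequences like $\fl{n^{3/2}}$ the return times are always \emph{thick}, that is, they include intervals of every length. The purpose of this paper is to give a simpler proof of their results. We start by recalling the setting.

\begin{Definition}
Write $\Delta f(n)=f(n+1)-f(n)$. For $\ell\in\N$, the class $\F_\ell$ consists of the $f\colon\N\to\R$ for which $\Delta^\ell f$ is eventually monotone, $\Delta^\ell f(n)\to0$ and $|\Delta^{\ell-1}f(n)|\to\infty$.
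\end{Definition}

For instance, $n^\alpha\in\F_\ell$ when $\ell-1<\alpha<\ell$. From now on we fix $f\in\F_\ell$ and put $W=\pm\Delta^{\ell-1}f$, with the sign chosen so that $W(n)\to+\infty$. Then $\Delta W$ is eventually positive and non-increasing.

\begin{Definition}
For a bounded sequence $(x_n)$ in a Hilbert space let
$$
\E^W_{n\in[M,N]}x_n=\frac1{W(N)-W(M)}\sum_{n=M}^N\Delta W(n)\,x_n .
$$
The norm limit of these averages as $W(N)-W(M)\to\infty$, if there is one, is the \emph{uniform Riesz mean} $\UW x_n$. A set $R\subset\N$ is \emph{$W$-syndetic} if $\sum_{n\in R\cap[M,N]}\Delta W(n)\geq1$ whenever $W(N)-W(M)$ is large enough.
\end{Definition}

In particular, $R$ is $W$-syndetic if $\liminf \E^W_{n\in[M,N]}1_R(n)>0$ as $W(N)-W(M)\to\infty$.

The first result contains \cite[Theorem A]{BMR}. Its assertion about the frequency of long intervals is an improvement asked about in the introduction of \cite{BMR}.

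\begin{Maintheorem}\label{thm_single}
Let $\xbmt$ be a system, $A\in\mathcal B$, $\epsilon>0$ and
$$
R_{\epsilon,A}=\big\{n\in\N:\mu(A\cap T^{-\fl{f(n)}}A)>\mu(A)^2-\epsilon\big\}.
$$
For every $L\geq0$ the set $\{n:[n,n+L]\subset R_{\epsilon,A}\}$ is $W$-syndetic. Thus $R_{\epsilon,A}$ is thick and $W$-syndetic.
\end{Maintheorem}

The main results of \cite{BMR} concern iterates $\fl{p(\Delta)f(n)}$ with $p\in\Z[x]$. These include the shifts of $f$, since $f(n+s)=(1+\Delta)^sf(n)$. For $p=\sum_i c_ix^i$ define a linear form on $\R^\ell$ by $\phi_p(v)=c_0v_0+\cdots+c_{\ell-1}v_{\ell-1}$. As $\Delta^if(n)\to0$ for $i\geq\ell$, we have
\begin{equation}\label{eq_jet}
p(\Delta)f(n)=\phi_p(\vv(n))+o(1),\qquad\text{where}\quad \vv(n)=\big(f(n),\Delta f(n),\dots,\Delta^{\ell-1}f(n)\big).
\end{equation}

\begin{Definition}
A finite set $P\subset\Z[x]\setminus\{0\}$ is \emph{one-sided} if some $w\in\R^\ell$ satisfies $\phi_p(w)>0$ for all $p\in P$. We write $P_L=\{(1+x)^sp:p\in P,\ 0\leq s\leq L\}$.
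\end{Definition}

If $p(\Delta)f(n)\to+\infty$ for all $p\in P$, then every $P_L$ is one-sided: take $w=\vv(n)$ with $n$ large. The same holds for $P=\{1,1+x,\dots,(1+x)^k\}$, with $w=(1,0,\dots,0)$. This family gives the iterates $\fl{f(n)},\dots,\fl{f(n+k)}$.

\begin{Maintheorem}[{cf.\ \cite[Theorem B and Corollary E]{BMR}}]\label{thm_multiple}
Let $P=\{p_1,\dots,p_k\}\subset\Z[x]\setminus\{0\}$, let $\xbmt$ be a system, let $\mu(A)>0$ and put
$$
R=\big\{n\in\N:\mu\big(A\cap T^{-\fl{p_1(\Delta)f(n)}}A\cap\cdots\cap T^{-\fl{p_k(\Delta)f(n)}}A\big)>0\big\}.
$$
If $P_L$ is one-sided, then $\{n:[n,n+L]\subset R\}$ is $W$-syndetic. If this is so for every $L$, then $R$ is thick and $W$-syndetic.
\end{Maintheorem}

As in \cite{BMR}, this is deduced from the following ergodic theorem, which is our main target.

\begin{Maintheorem}[{cf.\ \cite[Theorem D]{BMR}}]\label{thm_averages}
Let $p_1,\dots,p_k\in\Z[x]$, none of them divisible by $x^\ell$, and let $\xbmt$ be a system.
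\begin{enumerate}
\item For all $h_1,\dots,h_k\in L^\infty(\mu)$, both of the following limits exist in $L^2(\mu)$, and
$$
\UW\prod_{j=1}^kT^{\fl{p_j(\Delta)f(n)}}h_j=\lim_{\tau\to\infty}\frac1{\tau^\ell}\int_{[0,\tau]^\ell}\prod_{j=1}^kT^{\fl{\phi_{p_j}(v)}}h_j\,dv .
$$
\item If $\{p_1,\dots,p_k\}$ is one-sided and $\mu(A)>0$, then
$$
\UW\mu\big(A\cap T^{-\fl{p_1(\Delta)f(n)}}A\cap\cdots\cap T^{-\fl{p_k(\Delta)f(n)}}A\big)>0 .
$$
\end{enumerate}
\end{Maintheorem}

\begin{Remark}
In \cite{BMR} these two theorems are stated for arbitrary $p_j\in\Z[x]$, and in that generality they are false. For $f(n)=\pi\sqrt n$, $p_1=1$ and $p_2=-1$ the two iterates add up to $-1$, so $R$ is empty when $A$ is a point in the rotation on two points. (A similar parity obstruction appears in \cite{BMR24}.) Our hypotheses cannot be weakened: by Proposition \ref{prop_sharp}, a family of non-zero polynomials satisfies one of the recurrence statements above for all $f\in\F_\ell$ only if it satisfies the corresponding hypothesis.

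If $x^\ell$ divides $p$, then $\fl{p(\Delta)f(n)}\in\{0,-1\}$ for large $n$. Such an iterate can trivially be added to Theorem \ref{thm_averages}(1) if it is eventually constant, and to the recurrence statements if it is eventually $0$. Otherwise even convergence can fail; see Example \ref{ex_divergence}.
\end{Remark}

The proof in \cite{BMR} bounds the averages by uniformity seminorms, passes to nilsystems through the structure theorem of Host and Kra \cite{HK05}, and then establishes a new equidistribution theorem on nilmanifolds. The work on Hardy fields in \cite{FW09,Fr10,BMR24} also goes through nilsystems. So does the recent paper of Bergelson and Reilly \cite{BR26}, which recovers the main theorems of \cite{BMR} under additional assumptions on $f$. Formulas comparing Hardy field averages with linear ones were obtained by Frantzikinakis \cite{Fr10} and, for two commuting transformations, by Frantzikinakis and Kuca \cite{FK25}. These too rely on seminorm estimates and equidistribution on nilmanifolds.

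We replace all of these tools with one statement about \emph{correlation functions}, that is, linear combinations of functions $v\mapsto\int\prod_jS^{\phi_j(v)}h_j\,d\nu$, where $S$ is a flow and the $\phi_j$ are linear. Let $V$ be a finite dimensional real vector space and let $\UC(V)$ be the space of bounded uniformly continuous functions $V\to\mathbb C$. A \emph{mean on $V$} is a positive linear functional $m$ on $\UC(V)$ with $m(1)=1$. It is \emph{invariant} if it is invariant under all translations.

\begin{Maintheorem}\label{thm_rigidity}
Let $U\colon V\to V$ be a unipotent linear map and let $V_0=(U-I)V$. Let $m$ be a mean on $V$ such that
\begin{enumerate}
\item[(i)] $m(F\circ U)=m(F)$ for all $F\in\UC(V)$;
\item[(ii)] $m(F(\cdot+w))=m(F)$ for all $w\in V$ and all $F\in\UC(V)$ that are constant on the cosets of $V_0$.
\end{enumerate}
Then $m$ agrees with every invariant mean on all correlation functions.
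\end{Maintheorem}

For Riesz means along $\vv(n)$, condition (i) is insensitivity to the shift $n\mapsto n+1$, and condition (ii) holds because $\sum\Delta W(n)F(W(n))$ is a Riemann sum. Apart from textbook analysis, the only result we use to prove Theorems \ref{thm_single}--\ref{thm_rigidity} is Szemer\'edi's theorem. It is needed for positivity only, and it is itself a consequence of Theorem \ref{thm_multiple}, as observed in \cite{BMR}.

Several ingredients are borrowed. The vector $\vv(n)$ and the weight $W$ come from \cite{BMR}. Theorem \ref{thm_rigidity} is modeled on the principle of Green \cite{AGH} and Leibman \cite{Le05} that equidistribution on a nilmanifold can be tested on its abelianization. Its proof is a PET induction in the sense of Bergelson \cite{Be87}, used here to compare two means rather than to bound an average, and Lemma \ref{lem_mixing} is a case of the Mautner phenomenon \cite{Ma57}. Proposition \ref{prop_unique} is a form of the convergence theorem of Tao \cite{Ta08} and Austin \cite{Au10}. In its proof, the pairing of a product with its own average is taken from \cite{Ta08,Wa12}, and the use of Furstenberg's self-joining as a new system from \cite{Au10}. Removing integer parts by a suspension flow is a standard device.

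\medskip
\noindent\textbf{\textit{Organization of the paper.}}
Section \ref{sec_means} treats invariant means. In Section \ref{sec_unipotent} we prove Theorem \ref{thm_rigidity} and apply it to Riesz means. Theorems \ref{thm_averages} and \ref{thm_multiple} are derived in Section \ref{sec_multiple}, and Theorem \ref{thm_single} in Section \ref{sec_single}. Section \ref{sec_nil}, on which nothing else depends, shows that the equidistribution theorem of \cite{BMR} is also a consequence of Theorem \ref{thm_rigidity}. Appendix \ref{sec_sharp} contains the counterexamples.

\section{Invariant means of correlation functions}\label{sec_means}

We write $m_vF(v)$ for $m(F)$ when the variable has to be displayed, and $e(t)=e^{2\pi it}$. If $a$ is a bounded uniformly continuous map from $V$ to a Hilbert space, the vector $m(a)$ is defined by $\langle m(a),h\rangle=m_v\langle a(v),h\rangle$. Taking a mean of a bounded uniformly continuous function in some of its variables gives a function of the same kind in the others, so means can be iterated.

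On each finite dimensional space we fix a basis and a weak$^*$ cluster point $\M$ of the averages over the cubes $[0,\tau]^{\dim}$ as $\tau\to\infty$. This is an invariant mean, and it equals the limit of the cube averages whenever that limit exists.

\begin{Definition}
Let $E$ be a finite dimensional real vector space. A \emph{flow} $(Y,\nu,S)$ is a continuous action $(S^t)_{t\in E}$ on a compact metric space $Y$ preserving a Borel probability measure $\nu$. For a finite set $\Phi$ of linear maps $V\to E$, a \emph{product of type $\Phi$} is a map $a\colon V\to L^2(\nu)$ of the form
\begin{equation}\label{eq_product}
a(v)=\prod_{j=1}^kS^{\phi_j(v)}h_j,\qquad h_j\in C(Y),\quad\phi_j\in\Phi,
\end{equation}
where the $\phi_j$ may repeat. We denote by $\Cor(\Phi)$ the linear span of the functions $v\mapsto\int a(v)\,d\nu$, over all flows and all products of type $\Phi$. Members of these spaces are called \emph{correlation functions}.
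\end{Definition}

Only $E=\R$ is needed before Section \ref{sec_nil}. Products are bounded and uniformly continuous, because $\|S^th-h\|_\infty\to0$ as $t\to0$ for $h\in C(Y)$. The space $\Cor(\Phi)$ is closed under translations, and composition with a linear map $\theta\colon V'\to V$ sends it into $\Cor(\Phi\theta)$. Since $S$ preserves $\nu$,
\begin{equation}\label{eq_subtract}
\Cor(\Phi)=\Cor(\Phi-\psi)\qquad\text{for every linear }\psi\colon V\to E.
\end{equation}
For a Hilbert space valued map $a$ we put $K_a(v,v')=\langle a(v),a(v')\rangle$. If $a$ is a product of type $\Phi$, then $K_a\in\Cor(\Phi^{(2)})$, where $\Phi^{(2)}$ consists of the maps $(v,v')\mapsto\phi(v)$ and $(v,v')\mapsto\phi(v')$ with $\phi\in\Phi$.

Averaging translates of a correlation function changes the flow but not the type.

\begin{Lemma}\label{lem_closure}
If $c\in\Cor(\Phi)$ and $m$ is a mean on a subspace of $V$, then $v\mapsto m_uc(v+u)$ lies in $\Cor(\Phi)$.
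\end{Lemma}

\begin{proof}
We may assume that $c(v)=\int a(v)\,d\nu$ with $a$ as in \eqref{eq_product}. By the Riesz representation theorem there is a probability measure $\lambda$ on $Y^k$ with
$$
\int F\,d\lambda=m_u\int F\big(S^{\phi_1(u)}y,\dots,S^{\phi_k(u)}y\big)\,d\nu(y)\qquad\text{for all }F\in C(Y^k).
$$
It is preserved by $S^t\times\cdots\times S^t$, because $S$ is an abelian action preserving $\nu$. In this diagonal flow we have
$m_uc(v+u)=\int\prod_jh_j(S^{\phi_j(v)}y_j)\,d\lambda(y_1,\dots,y_k)$.
\end{proof}

\begin{Proposition}\label{prop_unique}
Any two invariant means $m,m'$ on $V$ agree on $\Cor(\Phi)$.
\end{Proposition}

\begin{proof}
We use induction on $|\Phi|$. By \eqref{eq_subtract} we may assume $0\in\Phi$. If $\Phi=\{0\}$, then $\Cor(\Phi)$ consists of constants. Otherwise $\Cor(\Phi)$ is spanned by functions $\langle a(v),h_0\rangle$, where $a$ is a product of type $\Psi=\Phi\setminus\{0\}$, and it is enough to prove that $m(a)=m'(a)$. As $m$ is invariant,
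$$
\langle a(v),m(a)\rangle=m_uK_a(v,v+u).
$$
By Lemma \ref{lem_closure}, $m_uK_a(v,v'+u)$ lies in $\Cor(\Psi^{(2)})$. Setting $v'=v$, we see that the displayed function lies in $\Cor(\Psi)$. By induction $m$ and $m'$ agree on it, which means that $\langle m'(a),m(a)\rangle=\|m(a)\|^2$. By symmetry, $\langle m(a),m'(a)\rangle=\|m'(a)\|^2$. Therefore $\|m(a)-m'(a)\|^2=0$.
\end{proof}

The functional $F\mapsto\M(F\circ\theta)$ is an invariant mean for every $\theta\in\mathrm{GL}(V)$, and so are the two iterated means on a product $V\times V'$. Hence, for correlation functions on $V$ and on $V\times V'$ respectively,
\begin{gather}
\M(c\circ\theta)=\M(c),\label{eq_GL}\\
\M_v\M_u\,c(v,u)=\M_u\M_v\,c(v,u)=\M(c).\label{eq_Fubini}
\end{gather}

\section{Means preserved by a unipotent map}\label{sec_unipotent}

\noindent\textbf{\textit{Outline of the proof of Theorem \ref{thm_rigidity}.}}
We split a product $a$ into its average along $V_0$ and a remainder $b$. Condition (ii) takes care of the average. For the remainder, condition (i) and the van der Corput trick lead to the functions $\langle b(U^sv),b(U^{s'}v)\rangle$. These are correlation functions of a simpler type, so by induction $m$ may be replaced by $\M$. With respect to $\M$ they are small when $|s-s'|$ is large, as we show first.

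\subsection{A mixing lemma}

Let $U$ and $V_0$ be as in Theorem \ref{thm_rigidity}.

\begin{Lemma}\label{lem_mixing}
Let $b$ be a bounded uniformly continuous map from $V$ to a Hilbert space. Suppose that $K_b$ is a correlation function and that $\M_{u\in V_0}b(v+u)=0$ for all $v\in V$. Then $\M_vK_b(U^sv,v)\to0$ as $|s|\to\infty$.
\end{Lemma}

\begin{proof}
We may assume $\|b(v)\|\leq1$ for all $v$. The function $\gamma(w)=\M_vK_b(v+w,v)$ is continuous. It is positive definite, since $\gamma(w-w')=\M_v\langle b(v+w),b(v+w')\rangle$. By Bochner's theorem, $\gamma(w)=\int e(\xi(w))\,d\rho(\xi)$ for a finite positive measure $\rho$ on the dual space $V^*$. Averaging over large cubes in $V_0$ and then using \eqref{eq_Fubini}, we obtain
\begin{equation}\label{eq_nomass}
\rho(V_0^\perp)=\M_{u\in V_0}\gamma(u)=\M_v\M_{u\in V_0}\langle b(v+u),b(v)\rangle=0 .
\end{equation}

Given $\epsilon>0$, choose a ball around $0$ such that $\|b(v+w)-b(v)\|\leq\epsilon$ for all $v\in V$ and all $w$ in the ball. Let $\kappa$ be normalized Lebesgue measure on this ball and put $b_s(v)=\int b(U^sv+U^sw)\,d\kappa(w)$. The integrals against $\kappa$ below are uniform limits of Riemann sums, so they commute with $\M$. By invariance of $\M$,
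$$
\big|\M_vK_b(U^sv,v)\big|=\Big|\M_v\int\big\langle b(U^sv+U^sw),b(v+w)\big\rangle\,d\kappa(w)\Big|\leq\epsilon+\big(\M_v\|b_s(v)\|^2\big)^{1/2}.
$$
Expanding the square and applying \eqref{eq_GL} with $\theta=U^s$ gives
$$
\M_v\|b_s(v)\|^2=\iint\gamma(U^sw-U^sw')\,d\kappa(w)\,d\kappa(w')=\int\big|\widehat\kappa(\xi\circ U^s)\big|^2\,d\rho(\xi).
$$
Since $U$ is unipotent, $s\mapsto\xi\circ U^s$ is a polynomial map. For $\xi\notin V_0^\perp$ it is not constant, so it tends to infinity, and $\widehat\kappa(\xi\circ U^s)\to0$ by the Riemann--Lebesgue lemma. By \eqref{eq_nomass} and dominated convergence, the last integral tends to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_rigidity}}

The \emph{degree} of a non-zero linear map $\phi\colon V\to E$ is the largest $d\geq0$ with $\phi(U-I)^d\neq0$, and its \emph{leading part} is $\phi(U-I)^d$. Note that $d<\dim V$. Let $n_d(\Phi)$ be the number of different leading parts among the non-zero members of $\Phi$ of degree $d$. The \emph{weight} of $\Phi$ is the vector $(n_{\dim V-1},\dots,n_0)$. Weights are well ordered lexicographically.

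By Proposition \ref{prop_unique} it suffices to show that $m=\M$ on $\Cor(\Phi)$, and we do so by induction on the weight of $\Phi$. If $\Psi=\Phi\setminus\{0\}$ is empty, then $\Cor(\Phi)$ consists of constants. Otherwise, for $H\in\N$ put
$$
\Psi_H=\{\phi U^s:\phi\in\Psi,\ 1\leq s\leq H\}.
$$

\smallskip
\noindent\textsc{Claim.} The means $m$ and $\M$ agree on $\Cor(\Psi_H)$.

\smallskip
\noindent\textit{Proof of the Claim.}
Each $\phi U^s$ has the same degree and leading part as $\phi$, so $\Psi_H$ and $\Phi$ have the same weight. Let $\psi\in\Psi$ have the least degree, say $d$, and subtract it from all members of $\Psi_H$. The maps of degree greater than $d$ keep their degrees and leading parts. The maps of degree $d$ with the same leading part as $\psi$ vanish or drop in degree. The other maps of degree $d$ keep their degree, and their leading parts are all translated by the same amount. Thus $n_d$ decreases by one, while $n_{d'}$ is unchanged for $d'>d$. So $\Psi_H-\psi$ has smaller weight than $\Phi$, and the Claim follows from \eqref{eq_subtract} and the induction hypothesis.

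\smallskip
The space $\Cor(\Phi)$ is spanned by functions $c(v)=\langle a(v),h_0\rangle$, where $a$ is a product of type $\Psi$. Put
$$
a_0(v)=\M_{u\in V_0}a(v+u),\qquad b=a-a_0 .
$$
By (ii), the functional $F\mapsto m_v\M_{u\in V_0}F(v+u)$ is an invariant mean on $V$. Proposition \ref{prop_unique} therefore gives $\langle m(a_0),h_0\rangle=\M(c)$, and it remains to show that $m(b)=0$.

The function $K_b$ is a signed sum of $K_a$ and of its averages along $V_0$ in the first variable, in the second variable, and in both. Hence $K_b\in\Cor(\Psi^{(2)})$ by Lemma \ref{lem_closure}, and $v\mapsto K_b(U^sv,U^{s'}v)$ lies in $\Cor(\Psi_H)$ for $1\leq s,s'\leq H$. Using in turn (i), the Cauchy--Schwarz inequality, and the Claim together with \eqref{eq_GL}, we get
\begin{align*}
\|m(b)\|^2=\Big\|m_v\frac1H\sum_{s=1}^Hb(U^sv)\Big\|^2
&\leq\frac1{H^2}\sum_{s,s'=1}^Hm_vK_b(U^sv,U^{s'}v)\\
&=\frac1{H^2}\sum_{s,s'=1}^H\M_vK_b(U^{s-s'}v,v).
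\end{align*}
Since $a_0$ is constant on the cosets of $V_0$, we have $\M_{u\in V_0}b(v+u)=0$. By Lemma \ref{lem_mixing}, the right hand side tends to $0$ as $H\to\infty$. \qed

\subsection{Application to Riesz means}

Now let $V=\R^\ell$ and
$$
Uv=(v_0+v_1,\ \dots,\ v_{\ell-2}+v_{\ell-1},\ v_{\ell-1}).
$$
Then $V_0=\{v:v_{\ell-1}=0\}$ and
\begin{equation}\label{eq_pseudo}
\vv(n+1)-U\vv(n)=(0,\dots,0,\Delta^\ell f(n))\to0.
\end{equation}
Take any sequence of intervals $[M_i,N_i]$ with $W(N_i)-W(M_i)\to\infty$, and define $\eta_i(F)=\E^W_{n\in[M_i,N_i]}F(\vv(n))$.

\begin{Lemma}\label{lem_Riesz}
Every weak$^*$ cluster point of $(\eta_i)$ is a mean on $V$ satisfying \textup{(i)} and \textup{(ii)} for $U$. Every weak$^*$ cluster point of $(\eta_i\otimes\eta_i)$ is a mean on $V\times V$ satisfying \textup{(i)} and \textup{(ii)} for $U\times U$.
\end{Lemma}

\begin{proof}
The weights in $\eta_i$ have sum $1+o(1)$. They are positive outside a fixed finite set, and the weight of each fixed $n$ tends to $0$. So the cluster points are means, and sequences tending to $0$ contribute nothing in the limit.

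Let $F\in\UC(V)$. By \eqref{eq_pseudo}, $F(U\vv(n))-F(\vv(n+1))\to0$. Summation by parts gives
$$
\Big|\sum_{n=M}^N\Delta W(n)\big(F(\vv(n+1))-F(\vv(n))\big)\Big|\leq\|F\|_\infty\Big(2\sup_n|\Delta W(n)|+\sum_{n=1}^\infty|\Delta^2W(n)|\Big),
$$
and the series converges because $\Delta W$ is bounded and eventually monotone. Hence $\eta_i(F\circ U)-\eta_i(F)\to0$.

If $F$ is constant on the cosets of $V_0$, write $F(v)=F_1(\pm v_{\ell-1})$, so that $F(\vv(n))=F_1(W(n))$. As $F_1$ is uniformly continuous and $\Delta W(n)\to0$, comparing a Riemann sum with its integral yields
$$
\eta_i(F)=\frac1{W(N_i)-W(M_i)}\int_{W(M_i)}^{W(N_i)}F_1(t)\,dt+o(1).
$$
Hence $\eta_i(F(\cdot+w))-\eta_i(F)\to0$ for each $w\in V$.

Both estimates depend on $F$ only through $\|F\|_\infty$ and its modulus of continuity. They can therefore be applied to a function in $\UC(V\times V)$ one variable at a time, which proves the second assertion.
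\end{proof}

Since the intervals were arbitrary, Theorem \ref{thm_rigidity} and weak$^*$ compactness show that
\begin{equation}\label{eq_scalar}
\UW c(\vv(n))=\M(c)
\end{equation}
for every correlation function $c$ on $\R^\ell$, and hence for every uniform limit of correlation functions. We also have convergence in norm.

\begin{Proposition}\label{prop_flow}
Let $(Y,\nu,S)$ be a flow, let $\phi_1,\dots,\phi_k\colon\R^\ell\to E$ be linear, let $h_1,\dots,h_k\in L^\infty(\nu)$ and put $a(v)=\prod_jS^{\phi_j(v)}h_j$. Then, in $L^2(\nu)$,
$$
\UW a(\vv(n))=\lim_{\tau\to\infty}\frac1{\tau^\ell}\int_{[0,\tau]^\ell}a(v)\,dv=\M(a).
$$
\end{Proposition}

\begin{proof}
Each $h_j$ is an $L^2$-limit of continuous functions bounded by $\|h_j\|_\infty$, and the resulting products converge to $a(v)$ in $L^2(\nu)$ uniformly in $v$. So we may assume that the $h_j$ are continuous. By \eqref{eq_scalar}, $\langle\eta_i(a),h_0\rangle\to\langle\M(a),h_0\rangle$ for all $h_0\in C(Y)$, so $\eta_i(a)\to\M(a)$ weakly. By Lemma \ref{lem_Riesz}, Theorem \ref{thm_rigidity} on $V\times V$, and \eqref{eq_Fubini},
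$$
\|\eta_i(a)\|^2=(\eta_i\otimes\eta_i)(K_a)\to\M(K_a)=\|\M(a)\|^2 .
$$
Thus $\eta_i(a)\to\M(a)$ in norm. The same argument applies to the cube averages, whose cluster points on $V$ and on $V\times V$ are invariant means.
\end{proof}

Let $\phi$ be a non-zero linear form on $\R^\ell$. For $q\in\Z\setminus\{0\}$, the character $e(q\phi(v))$ is a correlation function of the translation flow on $\T=\R/\Z$, and its mean is $0$. Writing $\|t\|_\T$ for the distance from $t$ to $\Z$, we deduce from \eqref{eq_scalar} and Weyl's criterion that
\begin{equation}\label{eq_Weyl}
\UW 1_{[0,\delta]}\big(\|\phi(\vv(n))\|_\T\big)=2\delta\qquad\text{for }0<\delta<\tfrac12 .
\end{equation}

\section{Multiple convergence and recurrence}\label{sec_multiple}

In this section we prove Theorems \ref{thm_averages} and \ref{thm_multiple}. Write $g_j=p_j(\Delta)f$ and $\phi_j=\phi_{p_j}$. The forms $\phi_j$ are non-zero and have integer coefficients.

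Each statement involves finitely many bounded functions $h_j$ (or just $1_A$). Passing to the factor given by $x\mapsto(h_j(T^nx))_{j,\,n\in\Z}$, we may assume that $T$ is a homeomorphism of a compact metric space $X$. Let $(Y,\nu,S)$ be its suspension flow. Thus $Y$ is the quotient of $X\times\R$ by $(x,t+1)\sim(Tx,t)$. We identify it with $X\times[0,1)$, so that $\nu$ is the product of $\mu$ and Lebesgue measure and
$$
S^t(x,\theta)=\big(T^{\fl{\theta+t}}x,\ \theta+t-\fl{\theta+t}\big).
$$

\subsection{Convergence}

\begin{proof}[Proof of Theorem \ref{thm_averages}\textup{(1)}]
Assume $|h_j|\leq1$, and regard $h_j$ also as a function on $Y$ that does not depend on $\theta\in[0,1)$. For $0<\delta<1/2$ put
$$
a_\delta(v)=\frac1\delta\int_0^\delta\prod_{j=1}^kT^{\fl{\theta+\phi_j(v)}}h_j\,d\theta .
$$
This is the image of $\prod_jS^{\phi_j(v)}h_j$ under a fixed bounded operator $L^2(\nu)\to L^2(\mu)$. By Proposition \ref{prop_flow}, the Riesz averages of $a_\delta(\vv(n))$ and the cube averages of $a_\delta$ converge to a common limit $\Lambda_\delta$.

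Suppose that $n$ is large and that $\|\phi_j(\vv(n))\|_\T>\delta$ for all $j$. Then \eqref{eq_jet} gives $\fl{\theta+\phi_j(\vv(n))}=\fl{g_j(n)}$ for all $\theta\in[0,\delta]$, so $a_\delta(\vv(n))=\prod_jT^{\fl{g_j(n)}}h_j$. By \eqref{eq_Weyl}, the remaining $n$ have total weight at most $2k\delta+o(1)$. Hence
$$
\limsup_{W(N)-W(M)\to\infty}\Big\|\E^W_{n\in[M,N]}\prod_{j=1}^kT^{\fl{g_j(n)}}h_j-\Lambda_\delta\Big\|\leq4k\delta .
$$
The cube averages of $\prod_jT^{\fl{\phi_j(v)}}h_j$ obey the same bound, because $\{v:\|\phi_j(v)\|_\T\leq\delta\}$ has density $2\delta$. It follows that $\|\Lambda_\delta-\Lambda_{\delta'}\|\leq4k(\delta+\delta')$, and that both averages converge to $\lim_{\delta\to0}\Lambda_\delta$.
\end{proof}

\subsection{Positivity}

Szemer\'edi's theorem \cite{Sz75} states that for all $C\in\N$ and $\alpha>0$ there is $J\in\N$ such that every subset of $\{1,\dots,J\}$ with at least $\alpha J/2$ elements contains a non-constant arithmetic progression of length $2C+1$.

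Let $Q$ be an invertible $\nu$-preserving map and let $\nu(B)\geq\alpha$. The points $y$ with $Q^iy\in B$ for at least $\alpha J/2$ values of $i\in\{1,\dots,J\}$ form a set of measure at least $\alpha/2$. There are at most $J^2$ progressions to choose from, so
\begin{equation}\label{eq_Sz}
\nu\Big(\bigcap_{|i|\leq C}Q^{-ir}B\Big)\geq\frac{\alpha}{2J^2}\qquad\text{for some }r\in\{1,\dots,J\}.
\end{equation}
We combine this with an averaging argument in the manner of Varnavides \cite{Va59}.

\begin{Lemma}\label{lem_positive}
Let $\nu(B)>0$ and $c(v)=\nu\big(B\cap\bigcap_jS^{-\phi_j(v)}B\big)$. Then $\M(c)>0$.
\end{Lemma}

\begin{proof}
Let $C$ bound the absolute values of the coefficients of the $\phi_j$, and let $v\in\R^\ell$. Apply \eqref{eq_Sz} to $B$ with $Q=S^{v_0}$, then to the resulting intersection with $Q=S^{v_1}$, and so on. After $\ell$ steps we have integers $1\leq r_0,\dots,r_{\ell-1}\leq J'$ such that
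$$
c(r_0v_0,\dots,r_{\ell-1}v_{\ell-1})\geq\beta ,
$$
where $J'$ and $\beta>0$ depend only on $C$, $\ell$ and $\nu(B)$. So the sum of the left hand side over all $r\in\{1,\dots,J'\}^\ell$ is at least $\beta$ for every $v$. As in the proof of Proposition \ref{prop_flow}, $c$ is a uniform limit of correlation functions, so \eqref{eq_GL} applies to it. Taking the mean of the sum gives $(J')^\ell\,\M(c)\geq\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_averages}\textup{(2)}]
The limit exists by part (1). Since the family is one-sided, we can find $w\in\R^\ell$ and $\delta>0$ with $2\delta\leq\phi_j(w)\leq1-2\delta$ for all $j$. Let $B=A\times[0,\delta)$ and let $c$ be as in Lemma \ref{lem_positive}. Let $n$ be so large that $|g_j(n)-\phi_j(\vv(n))|<\delta$ for all $j$.

Suppose that $(x,\theta)\in B\cap S^{-\phi_j(\vv(n)-w)}B$. Then $\theta+\phi_j(\vv(n))-\phi_j(w)=z+\theta'$, where $z\in\Z$, $T^zx\in A$ and $\theta,\theta'\in[0,\delta)$. Thus $|g_j(n)-z-\phi_j(w)|<2\delta$, which forces $z=\fl{g_j(n)}$. Consequently
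$$
\mu\Big(A\cap\bigcap_{j=1}^kT^{-\fl{g_j(n)}}A\Big)\geq c(\vv(n)-w).
$$
By \eqref{eq_scalar}, the uniform Riesz mean of the right hand side is $\M_vc(v-w)=\M(c)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_multiple}]
The iterates associated with $P_L$ are $\fl{g_j(n+s)}$ for $1\leq j\leq k$ and $0\leq s\leq L$. As $P_L$ is one-sided, none of its members is divisible by $x^\ell$. By Theorem \ref{thm_averages}(2), the set of $n$ with $\mu\big(A\cap\bigcap_{j,s}T^{-\fl{g_j(n+s)}}A\big)>0$ is $W$-syndetic. Each such $n$ satisfies $[n,n+L]\subset R$.
\end{proof}

\begin{Remark}
If integer parts are replaced by nearest integers, the last displayed inequality holds with $w=0$ and $\delta=1/4$, whatever the $p_j$ are. With this rounding, Theorem \ref{thm_multiple} is therefore true for all $p_1,\dots,p_k\in\Z[x]$.
\end{Remark}

\section{Optimal single recurrence}\label{sec_single}

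\begin{proof}[Proof of Theorem \ref{thm_single}]
Let $\sigma$ be the spectral measure of $1_A$, so that $\mu(A\cap T^{-z}A)=\widehat\sigma(z)=\int_\T e(z\theta)\,d\sigma(\theta)$. The mass $\sigma(\{0\})$ is the squared norm of the projection of $1_A$ onto the invariant functions, so it is at least $\mu(A)^2$. Split $\sigma=\sigma_d+\sigma_c$ into its discrete and continuous parts, and choose a finite set $\Theta\subset\T$ containing $0$ with $\sigma_d(\T\setminus\Theta)<\epsilon/2$. Put
$$
D=\big\{n\in\N:\|\fl{f(n+s)}\theta\|_\T\leq\tfrac14\text{ for all }\theta\in\Theta\text{ and }0\leq s\leq L\big\}.
$$
For $n\in D$ and $0\leq s\leq L$, each atom in $\Theta$ makes a non-negative contribution to $\operatorname{Re}\widehat{\sigma_d}(\fl{f(n+s)})$, which therefore exceeds $\mu(A)^2-\epsilon/2$. Apply Theorem \ref{thm_averages}(2) to the polynomials $(1+x)^s$, the rotation of $\T^\Theta$ by $(\theta)_{\theta\in\Theta}$, and the set $[0,1/4]^\Theta$. It shows that $\liminf\E^W_{n\in[M,N]}1_D(n)>0$.

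Next, Theorem \ref{thm_averages}(1) for a circle rotation gives $\UW e(\fl{f(n+s)}\theta)=0$ for every $\theta\in\T\setminus\{0\}$. Indeed, the cube averages of $e(\fl{v_0+sv_1+\cdots}\theta)$ tend to $0$, as one sees by integrating in $v_0$ first. By dominated convergence,
$$
\UW\big|\widehat{\sigma_c}(\fl{f(n+s)})\big|^2=(\sigma_c\times\sigma_c)\{(\theta,\theta):\theta\in\T\}=0 .
$$
So $D$ remains $W$-syndetic after we discard those $n$ for which $|\widehat{\sigma_c}(\fl{f(n+s)})|\geq\epsilon/2$ for some $0\leq s\leq L$. Every $n$ that is left satisfies $[n,n+L]\subset R_{\epsilon,A}$.
\end{proof}

\section{Well-distribution on nilmanifolds as a consequence}\label{sec_nil}

We finish by recovering the equidistribution theorem on which the original proof is based.

\begin{Theorem}[{\cite[Theorem 1.13]{BMR}}]
Let $G$ be a connected, simply connected nilpotent Lie group, let $\Gamma$ be a discrete co-compact subgroup and let $Z=G/\Gamma$. Let $b_0,\dots,b_{\ell-1}\in G$ commute, put $\beta(v)=b_0^{v_0}\cdots b_{\ell-1}^{v_{\ell-1}}$, and let $\mu'$ be the Haar measure of the subnilmanifold $\overline{\beta(\R^\ell)\Gamma}$. Then for all $F\in C(Z)$,
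$$
\UW F\big(\beta(\vv(n))\Gamma\big)=\int F\,d\mu' .
$$
\end{Theorem}

\begin{proof}
We use two known facts about linear orbits. First, the cube averages of $c(v)=F(\beta(v)\Gamma)$ converge to $\int F\,d\mu'$ (see \cite{Le05} and, for real parameters, \cite{BLM}). Second, if $G$ is $d$-step nilpotent, there is a continuous map $\Pi$ from a compact subset of $Z^{d+1}$ to $Z$ such that $\Pi(gz,g^2z,\dots,g^{d+1}z)=z$ for all $g\in G$ and $z\in Z$. This is a lemma of Green and Tao; see \cite[Lemma 2.3]{Fr15}.

By the first fact and \eqref{eq_scalar}, it suffices to show that $c$ is a uniform limit of correlation functions. Here we follow Frantzikinakis \cite[Proposition 2.4]{Fr15}. For all $u,v\in\R^\ell$,
$$
c(v)=(F\circ\Pi)\big(\beta(v+u)\Gamma,\dots,\beta(v+(d+1)u)\Gamma\big).
$$
Approximate $F\circ\Pi$ by the Stone--Weierstrass theorem and apply $\M_u$. This shows that $c$ is a uniform limit of sums of functions $\M_u\prod_{j=1}^{d+1}F_j(\beta(v+ju)\Gamma)$ with $F_j\in C(Z)$. Let $\R^\ell$ act on $Z^{d+1}$ by $S^t(z_j)_j=(\beta(jt)z_j)_j$, and define an invariant measure by $\int h\,d\nu=\M_uh(S^u(\Gamma,\dots,\Gamma))$. With $h_j(z)=F_j(z_j)$, the function in question is $\int\prod_jS^{v/j}h_j\,d\nu$, which is a correlation function.
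\end{proof}

\appendix
\section{Necessity of the hypotheses}\label{sec_sharp}

\begin{Proposition}\label{prop_sharp}
Let $P\subset\Z[x]\setminus\{0\}$ be finite and suppose that $P_L$ is not one-sided. Then there are $f\in\F_\ell$, a system and a set $A$ of positive measure for which the set $R$ of Theorem \ref{thm_multiple} contains $[n,n+L]$ for only finitely many $n$. In particular $R$ is not thick, and it is finite if $L=0$.
\end{Proposition}

\begin{proof}
By the separating hyperplane theorem, $0$ lies in the convex hull of the forms $\phi_q$, $q\in P_L$. These forms are rational, so there are integers $c_q\geq0$ with sum $C>0$ and $\sum c_q\phi_q=0$. Thus $x^\ell$ divides $q_*=\sum c_qq$.

Let $f(n)=\pm\pi n^{\ell-1/2}$, which belongs to $\F_\ell$. For every non-zero $q\in\Z[x]$, the sequence $q(\Delta)f(n)$ is asymptotic to a non-zero multiple of a power of $n$. For large $n$ it therefore has constant sign, and it is not an integer, being $\pi$ times a non-zero algebraic number. Choose the sign of $f$ so that $q_*(\Delta)f(n)\leq0$ eventually. Since $q_*(\Delta)f(n)\to0$, for large $n$ we have
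$$
-(C+1)<\sum_{q\in P_L}c_q\fl{q(\Delta)f(n)}<0 .
$$
So the integers $\fl{q(\Delta)f(n)}$, $q\in P_L$, are not all divisible by $C+1$. Now take the rotation on $\Z/(C+1)\Z$ and $A=\{0\}$.
\end{proof}

\begin{Example}\label{ex_divergence}
Let $\ell=1$ and $p=x^3$. Cover $\N$ by consecutive blocks with common endpoints, the $i$-th of length $i^2$. Let $\Delta f$ decrease from $1/i$ to $1/(i+1)$ on the $i$-th block, and let it be strictly convex there for even $i$ and strictly concave for odd $i$. Then $f\in\F_1$, and the increments of $W=f$ over the blocks tend to infinity. Except at the last two points of a block, $\fl{\Delta^3f(n)}$ equals $0$ on even blocks and $-1$ on odd blocks. Hence $\UW T^{\fl{p(\Delta)f(n)}}h$ does not exist unless $Th=h$.
\end{Example}

\end{document}
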